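\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{center}
{\Large\bf Two-Loop Running across the Compactification Scale\\[4pt]
for Gauge Couplings on Orbifolds}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The momentum dependence of the 4D effective gauge coupling of 6D N=1 gauge theories on $T^2/Z_2$ is known at one loop. We compute it at {\it two loops}, for all Euclidean momenta and any shape of the torus, for an Abelian factor of an otherwise arbitrary gauge group. The bulk diagrams reduce to a double Kaluza-Klein sum of one scalar integral. The fixed points add a single sum, whose summand is found in closed form. After renormalisation all sums converge absolutely, and the coupling is analytic across the compactification scale. Below this scale we recover the 4D two-loop beta function and find a $k^4\ln k^2$ term with no free coefficient. Above it the two-loop term grows like $k^4\ln^2k^2$, and we give all its power-enhanced logarithms. The same calculation fixes the coefficient of the higher derivative counterterm that was expected to appear at two loops on $S^1/Z_2$.
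\end{abstract}

\section{Introduction}

In a gauge theory with compact extra dimensions, the dependence of the 4D effective coupling $g_{\rm eff}$ on the momentum changes from logarithmic to power-like near the compactification scale. For 6D N=1 theories on $T^2/Z_2$ the one-loop self-energy of the off-shell gauge boson was computed in \cite{GNH,DHK}, and it needs a higher derivative counterterm. Ghilencea \cite{G} separated this counterterm from a finite function $\cZ[k^2]$ which describes the crossover. He found numerically, for a square torus, that the coupling and its beta function are continuous there. Related one-loop results for QED are in \cite{OPS,MP}.

Less is known at higher orders. The N=2 supersymmetry of the bulk removes the leading power of the cutoff from the higher-loop corrections to the two-derivative coupling \cite{KT}. Two-loop Kaluza-Klein (KK) contributions to its renormalisation group equation were studied in \cite{Masip,Truong} and recently in \cite{ACD}. These works follow the dependence on a cutoff or renormalisation scale, which in a non-renormalisable theory does not determine the dependence on the momentum. Two-loop divergences have been computed for a scalar theory on $S^1/Z_2$ \cite{Uekusa} and for uncompactified 6D Yang-Mills theory with maximal supersymmetry \cite{BIMS2}. We know of no calculation of the renormalised $g_{\rm eff}(k^2)$ on an orbifold beyond one loop.

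Here we extend the running formula of \cite{G} to two loops. We take the gauge group $U(1)\times\cG$, with any $\cG$, and compute the coupling of the $U(1)$, which is gauge independent off shell. This covers, for example, the strong and electroweak corrections to the hypercharge coupling from bulk matter. For the coupling of a non-Abelian factor we obtain all two-loop terms except those proportional to the adjoint Casimir of that factor, which we do not compute.

Three consequences follow. The smoothness seen numerically in \cite{G} is derived analytically and holds at two loops, for any torus. The cancellation of the leading power of the cutoff \cite{KT,Masip} does not extend to the leading power of the momentum. Finally, a higher derivative counterterm does appear at two loops in 5D, as anticipated in \cite{DHK,G,OPS}, and we find its coefficient.

Section~\ref{sec2} recalls the one-loop result and reduces the two-loop diagrams to scalar integrals. Section~\ref{sec3} renormalises them and discusses the running. The integrals and the convergence of the sums are treated in the Appendix.

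\section{The effective coupling: one-loop results and two-loop diagrams}\label{sec2}

We use the action and parities of \cite{DHK}, with no Wilson lines. The action is integrated over the covering torus, of area $v$ and complex structure $U=U_1+iU_2$, so a 6D coupling $g$ gives the 4D coupling $g/\sqrt v$. The KK masses are
\begin{equation}
m_n^2=\frac{4\pi^2}{v\,U_2}\,|n_2-Un_1|^2,\qquad n\in{\bf Z}^2 .
\end{equation}
A hypermultiplet contains an even chiral superfield $\Phi$ and an odd one $\Phi^c$. Its scalars form an $SU(2)_R$ doublet $H=(\phi,\phi^{c*})$ with $H(-z)=\sigma^3H(z)$. In a vector multiplet, $A_\mu$, the auxiliary field $D^3$ and one 4D gaugino are even, while $A_{5,6}$, $D^{1,2}$ and the other gaugino are odd.

Let $\Phi_i$ have charge $q_i$ and belong to the representation $r_i$ of $\cG$. We define
\begin{equation}
C_i=q_i^2\dim r_i,\qquad a_i=\frac1{16\pi^2}\sum_b g_b^2\,C_2^{\,b}(i).
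\end{equation}
The sum is over all factors of the gauge group, with 4D couplings $g_b$ and quadratic Casimirs $C_2^{\,b}$. It includes the $U(1)$ itself, for which $C_2=q_i^2$. We assume that each Abelian charge is traceless on the $\Phi_i$, so that no tadpoles are induced. As in \cite{G}, only vector multiplets and hypermultiplets are kept. The contribution of any further sector needed to cancel the 6D anomalies has to be added separately.

We work with Euclidean momenta and use dimensional reduction, with
\begin{equation}
d=4-2\ep,\qquad \int_p\equiv(\mu^2e^{\gamma_E})^{\ep}\int\frac{d^dp}{\pi^{d/2}} .
\end{equation}
As in \cite{DHK}, the KK sums are defined by continuation in the same $\ep$. Five denominators occur:
\begin{gather}
P_1=p^2+m_n^2,\qquad P_2=(p+k)^2+m_n^2,\qquad P_3=p'^2+m_{n'}^2,\nonumber\\
P_4=(p'+k)^2+m_{n'}^2,\qquad P_5=(p-p')^2+m_{n-n'}^2 .
\end{gather}
The integrals we need are $B_n=\int_p(P_1P_2)^{-1}$ and
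\begin{equation}
K_{nn'}=\int_{p,p'}\frac1{P_1P_2P_3P_4P_5},\quad
Y_{nn'}=\int_{p,p'}\frac1{P_1P_2P_3P_5},\quad
W_{nn'}=\int_{p,p'}\frac1{P_1^2P_2P_3P_5}.
\end{equation}
The first of these is known as the kite integral.

With unbroken 4D supersymmetry, the scalar, spinor and vector components of a current multiplet have the same two-point form factor (see for example \cite{MSS}). We can therefore read off the gauge boson self-energy from the correlator of the scalar $J=\sum_iq_i\int d^2z\,H_i^\dagger\sigma^3H_i$, which couples to the zero mode of $D^3$. We write the contribution of $\langle JJ\rangle$ to $4\pi/g^2_{\rm eff}$ as $\sum_iC_i\Pi_i/4\pi$.

On the orbifold each propagator carries the projector $(1+\cR)/2$, where $\cR$ reverses the KK momentum and multiplies by the parity of the field \cite{GGH}. At one loop the term with $\cR$ is proportional to ${\rm tr}\,\sigma^3=0$, and $\Pi_i=\sum_nB_n$. For $n\neq0$ introduce the notation
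\begin{equation}
k^2=4m_n^2\sinh^2\frac{\theta_n}2,\qquad X^{[2]}(k^2)=X(k^2)-X(0)-k^2X'(0).
\end{equation}
By (\ref{zeta}), $\sum_nB_n$ equals a divergent multiple of $k^2$ plus
\begin{align}
\cB[k^2]&=-\ln\big[e^{-2}k^2v\,U_2|\eta(U)|^4\big]+\cZ[k^2],\nonumber\\
\cZ[k^2]&=\sum_{n\ne0}B_n^{[2]}=\sum_{n\neq0}\Big[2-\theta_n\coth\frac{\theta_n}2+\frac{k^2}{6m_n^2}\Big].
\label{Z}
\end{align}
The divergence is absorbed in the coupling $h$ of the dimension-six gauge kinetic term, and
\begin{equation}\label{oneloop}
\frac{4\pi}{g^2_{\rm eff}(k^2)}=\frac{4\pi}{g^2_{\rm tree}}-\frac{4\pi k^2v}{h^2_{\rm ren}}+\sum_i\frac{C_i}{4\pi}\,\cB[k^2].
\end{equation}
This is the result of \cite{G} for an Abelian factor, with the function $\cZ$ of that paper written as a lattice sum.

We turn to two loops. Consider first the graphs in which a vector multiplet line joins two matter loops. If both insertions of $J$ are on one loop, the other loop is a tadpole and vanishes. If there is one insertion on each loop, a zero-mode line makes the graph reducible. A massive line would need a one-loop mixing between the zero mode and a KK mode, which hypermultiplets do not generate on $T^2/Z_2$ \cite{GNH,DHK}.

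This leaves one matter loop with a vector multiplet line attached to it at two points. No non-Abelian vertex enters, and the group factor is $C_ia_i$. The two vertices are joined by three edges, each with one projector, since $J$ commutes with $\cR$. (A seagull graph has one edge contracted.) The vertices are invariant under $\cR_1\cR_2\cR_3$, so
\begin{equation}\label{proj}
\tfrac18(1+\cR_1)(1+\cR_2)(1+\cR_3)\ \longrightarrow\ \tfrac14(1+\cR_1+\cR_2+\cR_3).
\end{equation}
Momentum conservation at both vertices forces the edge that carries $\cR$ to have zero KK momentum.

The terms with $\cR$ on a matter edge vanish. On a scalar edge, $\cR$ puts a third $\sigma^3$ in the $SU(2)_R$ trace, which becomes proportional to ${\rm tr}\,\sigma^3$. On the hyperino edge it puts $\Gamma_5\Gamma_6$ in the spinor trace. That trace is then proportional to the cross product of the KK momenta of the two fermions, and one of these is zero.

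Two terms of (\ref{proj}) remain, and we label them by $\omega=\pm1$. For $\omega=1$ the graphs are those of the torus. For $\omega=-1$ one has $n'=n$, and the odd fields of the vector multiplet are counted with a minus sign. In Feynman gauge the scalar self-energy, which adds to the inverse propagator $P_1$, is $a_i\int_{p'}{\cal N}/(P_3P_5)$ with
\begin{align}
{\cal N}={}&-\big[2P_1+2P_3-P_5-4(1-\omega)m_n^2\big]+(4+2\omega)P_3+(1+2\omega)P_5\nonumber\\
&+2(1+\omega)(P_1-P_3-P_5)\ =\ 2\omega P_1+4(1-\omega)m_n^2 .
\label{self}
\end{align}
The first term is gauge boson exchange: the bracket is the 6D square $(p+p')^2$, with its compact part weighted by $\omega$. The second is the seagull and the third is the exchange of $D^a$. The last is the fermion loop. It equals the 6D product $8p'\cdot(p-p')$ on the torus, while for $\omega=-1$ the two massless gauginos cancel. Inserting (\ref{self}) on either scalar line, with ${\rm tr}(\sigma^3)^2=2$, gives $a_i$ times
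\begin{equation}\label{ins}
-8\omega\,Y_{nn'}-16(1-\omega)\,m_n^2\,W_{nn'} .
\end{equation}
The exchange of $A_M$ and $D^a$ between the two scalar lines gives $a_i$ times
\begin{equation}\label{exch}
\int_{p,p'}\frac{2\big[P_1+P_2+P_3+P_4-P_5-2k^2-4(1-\omega)m_n^2\big]-2(1-2\omega)P_5}{P_1P_2P_3P_4P_5}.
\end{equation}
Here the bracket is $(p+p')\cdot(p+p'+2k)$, weighted as before. The last term comes from $-{\rm tr}(\sigma^3\sigma^a\sigma^3\sigma^a)$, with weight $\omega$ for $a=1,2$.

Under the KK sums each of the numerators $P_1,\dots,P_4$ gives $Y_{nn'}$. The sum of (\ref{ins}) and (\ref{exch}) is thus
\begin{equation}
-4k^2K_{nn'}+4(1-\omega)\big[2Y_{nn'}-B_nB_{n'}-2m_n^2K_{nn'}-4m_n^2W_{nn'}\big].
\end{equation}
On the torus only the kite survives. The analogous cancellation is familiar for correlators of protected operators in massless 4D theories with extended supersymmetry \cite{PSZ}. Including the factor $1/4$ of (\ref{proj}), we obtain
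\begin{align}
\Pi_i&=\sum_nB_n+a_i\Big[-k^2\sum_{n,n'}K_{nn'}+\sum_nS_n\Big],\label{bare}\\
S_n&=4Y_{nn}-2B_n^2-(k^2+4m_n^2)K_{nn}-8m_n^2W_{nn}.\label{Sn}
\end{align}
The double sum is the bulk correction and the single sum is due to the fixed points.

\section{Two-loop running across the compactification scales}\label{sec3}

We count each operator beyond the minimal action as being of the loop order at which it is first needed as a counterterm. Two one-loop operators then have to be inserted in the one-loop graph.

The first is a bulk charge radius term, the supersymmetric completion of $j_N\partial_MF^{MN}$, with $j_N$ the matter current. Its divergence in flat space was found in \cite{BIMS1}. It multiplies the coupling to $J$ by $1+\rho_i^0k^2$. The second is a kinetic term for $\Phi_i$ at the fixed points. To first order only its diagonal KK matrix elements contribute, and these are the same for all massive modes. After rescaling the fields, it therefore multiplies every $m_n^2$ by a common factor $1+\delta_i^0$. Together the two operators add to (\ref{bare})
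\begin{equation}\label{ct}
2\rho_i^0k^2\sum_nB_n+\delta_i^0\sum_{n\ne0}m_n^2\frac{\partial B_n}{\partial m_n^2}.
\end{equation}

The bulk subdivergence arises when one loop of the kite is much heavier than the other. To isolate it, set $t_0=0$ and $t_n=\int_pP_1^{-3}=1/(2m_n^2)+\cO(\ep)$ for $n\ne0$. Then
\begin{equation}\label{split}
\sum_{n,n'}K_{nn'}=\sum_{n,n'}\hat K_{nn'}+2\sum_{n'}t_{n'}\sum_nB_n,\qquad
\hat K_{nn'}\equiv K_{nn'}-t_{n'}B_n-t_nB_{n'} .
\end{equation}
From (\ref{zeta}),
\begin{equation}\label{M}
\sum_nt_n=\frac v{8\pi}\Big[\frac1\ep+\ln\frac{\mu^2}{M^2}\Big]+\cO(\ep),\qquad
M^2\equiv\frac{16\pi^2e^{-2\gamma_E}}{v}\,U_2|\eta(U)|^4 .
\end{equation}
The last term of (\ref{split}) combines with the first term of (\ref{ct}) and replaces $\rho_i^0$ by the finite coupling
\begin{equation}
\rho_i=\rho_i^0-a_i\sum_nt_n .
\end{equation}
Since $a_iv$ does not depend on the moduli, neither does the pole in $\rho_i^0$.

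The subdivergence of $S_n$ is a mass renormalisation. Appendix [b] shows that, for $n\neq0$,
\begin{equation}\label{Ssplit}
S_n=\frac{4B_n(0)}{1-2\ep}\,m_n^2\frac{\partial B_n}{\partial m_n^2}+S_n^{\rm os}(0)+\cS(\theta_n)+\cO(\ep),
\end{equation}
where $S_n^{\rm os}(0)$ is independent of $k$. With $\chi=\coth(\theta/2)$, the finite function is
\begin{equation}\label{S}
\cS(\theta)=8-4\theta\chi-3\theta^2(1+\chi^2)+8\chi\,\Psi(\theta)-\chi^2\,\Omega(\theta),
\end{equation}
where
\begin{align}
\Psi(\theta)&=\int_0^\theta d\varphi\;\varphi\Big(\frac12\coth\frac\varphi2+\tanh\frac\varphi2\Big),\qquad
\Omega(\theta)=E(0)+E(2\theta)-2E(\theta),\nonumber\\
E(\theta)&=6\,{\rm Li}_3(e^{-\theta})+4\theta\,{\rm Li}_2(e^{-\theta})-\theta^2\ln(1-e^{-\theta}).
\end{align}
The first term of (\ref{Ssplit}) combines with the second term of (\ref{ct}) into a finite shift of the KK masses. This shift defines $\delta_i$:
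\begin{equation}\label{delta}
\frac{\Delta m_n^2}{m_n^2}=\delta_i^0+\frac{4a_iB_n(0)}{1-2\ep}=\delta_i+4a_i\ln\frac{M^2}{m_n^2}+\cO(\ep).
\end{equation}

Only overall divergences are left. We subtract two Taylor terms in $k^2$ from each massive summand, and one from $\hat K_{0n}$. By Appendix [c] the sums then converge, and $\ep$ can be set to zero in them. The subtracted terms add to $\Pi_i$ a polynomial of degree two in $k^2$. Its $k^2$ term is absorbed in $h_{\rm ren}$, and its $k^4$ term in the coupling $\lambda_{\rm ren}$ of a dimension-eight gauge kinetic term. The poles of its constant term cancel against those of the zero modes, as shown in Appendix [d]. With $L=\ln(k^2/M^2)$, we arrive at our main result:
\begin{align}
\frac{4\pi}{g^2_{\rm eff}(k^2)}&=\frac{4\pi}{g^2_{\rm tree}}-\frac{4\pi k^2v}{h^2_{\rm ren}}+\lambda_{\rm ren}k^4v^2+\sum_i\frac{C_i}{4\pi}\,\cF_i[k^2],\label{main}\\[4pt]
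\cF_i&=\Big(1+2\rho_ik^2-\delta_i\frac d{d\ln k^2}\Big)\cB
+a_i\Big[8-12\zeta(3)-4L+\cZ_{\rm bulk}+\cZ_{\rm brane}\Big].\label{F}
\end{align}
The two-loop crossover functions are
\begin{align}
\cZ_{\rm bulk}={}&-2k^2\sum_{n\ne0}\Big[K_{0n}-\frac1{2m_n^2}\Big(\ln\frac{m_n^2}{k^2}+3\Big)\Big]
-k^2\sum_{n,n'\ne0}\Big[K^{[2]}_{nn'}-\frac{B_n^{[2]}}{2m_{n'}^2}-\frac{B_{n'}^{[2]}}{2m_n^2}\Big],\label{Zbulk}\\
\cZ_{\rm brane}={}&\sum_{n\ne0}\Big[\cS(\theta_n)+\frac{3k^2}{2m_n^2}+4f_n\ln\frac{M^2}{m_n^2}\Big],\qquad
f_n=1-\frac{\theta_n}{\sinh\theta_n}-\frac{k^2}{6m_n^2}.\label{Zbrane}
\end{align}
Here $f_n=m_n^2\,\partial B_n^{[2]}/\partial m_n^2$, and $K_{nn'}$ is the finite integral (\ref{schw}).

Both functions vanish at $k^2=0$ and depend only on $k^2v$ and $U$. The parameters $\rho_i$ and $\delta_i$ can be fixed independently of the running, by the charge radius of the zero modes and by the KK masses. Setting $a_i=\rho_i=\delta_i=\lambda_{\rm ren}=0$ returns the one-loop formula (\ref{oneloop}).

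Every summand in (\ref{Z}), (\ref{Zbulk}) and (\ref{Zbrane}) is analytic in the sector $|\arg k^2|<\pi/4$. By Appendix [c] the sums converge absolutely, and uniformly on compact subsets of this sector. Hence $1/g^2_{\rm eff}$ is real analytic for all $k^2>0$, and the beta function can be computed term by term. No derivative of the coupling has a discontinuity at a compactification scale, whatever the shape of the torus.

Consider now momenta far below the lightest KK mass. Expanding (\ref{Z}) and using (\ref{K0n}) gives
\begin{align}
\cF_i={}&-(1+2\rho_ik^2)\ln\big[e^{-2}k^2v\,U_2|\eta(U)|^4\big]+\delta_i+a_i\big[8-12\zeta(3)-4L\big]\nonumber\\
&+\frac{k^4}{60}\,(1-5a_iL)\sum_{n\ne0}\frac1{m_n^4}+\cdots\label{low}
\end{align}
The dots stand for a two-loop term proportional to $k^4$, without a logarithm, and for terms of order $k^6\ln k^2$. The term $-4a_iL$ reproduces the two-loop beta function of the 4D N=1 theory of the zero modes \cite{MV}. The first line also gives the complete two-loop matching of that theory to $g_{\rm tree}$.

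Eq.~(\ref{low}) bears on the question, raised in \cite{G}, of which terms in the running are due to compactification alone. At one loop these are all the terms of $\cZ$, starting at $k^4$. At two loops $k^2\ln k^2$ and $k^4$ acquire coefficients that depend on new couplings. The coefficient of $k^4\ln k^2$, however, is fixed by the charges, the 4D gauge couplings and the KK spectrum.

For momenta far above both compactification scales, let $N=k^2v/4\pi$. This is asymptotically the number of lattice points with $m_n^2<k^2$. Appendix [e] gives
\begin{equation}\label{high}
\cF_i\simeq\frac{NL}6\,\big(1-\delta_i+2\rho_ik^2\big)
+a_i\Big[N^2\Big(\frac{L^2}{12}-\frac{5L}9\Big)+N\Big(\frac{L^2}3+\frac{7L}{18}\Big)\Big],
\end{equation}
up to a polynomial of degree two in $k^2$ and terms that grow at most like a power of $L$. In the square bracket, the $N^2$ terms come from the bulk and the $N$ terms from the fixed points.

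The explicit factor $k^2$ in the bulk term of (\ref{bare}) shows that its massive modes do not correct the two-derivative coupling. This agrees with the N=2 argument of \cite{KT,Masip}. That argument does not constrain higher derivative terms, and in (\ref{high}) the square of the number of modes does appear. The leading two-loop logarithm is $a_iNL/2$ times the one-loop one, so the one-loop power law requires $a_iNL\ll1$.

The derivation of (\ref{bare}) applies unchanged to a 5D theory on $S^1/Z_2$, with $m_n=|n|/R$ and with $A_6$ as the real scalar of the vector multiplet. Now $\sum_nt_n$ converges, so no charge radius counterterm is needed. After the mass renormalisation (\ref{delta}) the single sums have no pole proportional to $k^2$. The double sum has one, since by Appendix [e]
\begin{equation}\label{5Dpole}
\sum_{n,n'}K_{nn'}=\frac{\pi^2R^2}{3}\Big[\frac1\ep-2\ln\frac{k^2}{\mu^2}+\cO(1)\Big],\qquad kR\gg1 .
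\end{equation}
A bulk higher derivative operator is thus required in 5D. If it contributes $\xi(\mu)\,k^2R^2$ to $4\pi/g^2_{\rm eff}$, then
\begin{equation}\label{5D}
\frac{d\xi}{d\ln\mu^2}=\frac\pi6\sum_iC_i\,a_i .
\end{equation}
Every charged hypermultiplet contributes with the same sign, so no choice of charged bulk matter removes this counterterm.

Finally, let the external field belong to a non-Abelian factor $\cG_a$. The terms of the background field self-energy that do not contain $C_2(\cG_a)$ are those in which its generators can be treated as commuting. They are given by (\ref{main}) and (\ref{F}), with $C_i$ replaced by the total Dynkin index of $\Phi_i$ under $\cG_a$. They include the whole two-loop dependence on the couplings of the other factors. The one-loop terms proportional to $C_2(\cG_a)$ are those of \cite{DHK,G}. The two-loop ones need a separate calculation and a choice of gauge.

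\section{Conclusions}

We computed the two-loop effective coupling of an Abelian gauge factor on $T^2/Z_2$, at all Euclidean momenta and for any torus. The result (\ref{main})--(\ref{Zbrane}) adds two crossover functions to the one-loop function of \cite{G}, one from the bulk and one from the fixed points. It needs three kinds of operator that do not enter the one-loop running: a charge radius term, a localised matter kinetic term and a dimension-eight gauge kinetic term.

The coupling is analytic across the compactification scale. At low momenta it joins the 4D two-loop running, with a calculable $k^4\ln k^2$ correction. At high momenta the two-loop term grows as the square of the number of KK modes, in spite of the extended supersymmetry of the bulk. In 5D the same diagrams generate a higher derivative counterterm, with the coefficient (\ref{5D}). The two-loop terms due to the self-interaction of an external non-Abelian field, and the effects of an anomaly-cancelling sector in 6D, remain to be computed.

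\section*{Appendix}
\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}

\noindent{\bf [a].} We collect the standard formulae used in the text. Kronecker's limit formula for $\zeta_T(s)=\sum_{n\ne0}m_n^{-2s}$ reads, with $M$ as in (\ref{M}),
\begin{equation}\label{zeta}
\zeta_T(s)=-1-s\ln\big[vU_2|\eta(U)|^4\big]+\cO(s^2),\qquad
M^{2s}\zeta_T(1+s)=\frac v{4\pi s}+\cO(s).
\end{equation}
The only pole of $\zeta_T$ is at $s=1$. The vacuum integral with two equal masses ($n'=n$) is \cite{Smirnov}
\begin{align}
V_{jlr}\equiv\int_{p,p'}\frac1{P_1^jP_3^lP_5^r}
={}&\frac{(\mu^2e^{\gamma_E})^{2\ep}}{(m_n^2)^{j+l+r-d}}\,
\frac{\Gamma(\frac d2-r)\,\Gamma(j+l+r-d)}{\Gamma(\frac d2)\,\Gamma(j+l+2r-d)}\nonumber\\
&\times\frac{\Gamma(j+r-\frac d2)\,\Gamma(l+r-\frac d2)}{\Gamma(j)\,\Gamma(l)}.\label{V}
\end{align}
In $D$ dimensions, with measure $d^Dp/\pi^{D/2}$ and $k^2=1$, the massless bubble with indices $j,l$ and the massless kite are \cite{CT}
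\begin{align}
G(j,l)&=\frac{\Gamma(\frac D2-j)\Gamma(\frac D2-l)\Gamma(j+l-\frac D2)}{\Gamma(j)\Gamma(l)\Gamma(D-j-l)},\nonumber\\
K^{(D)}&=\frac{2\,G(1,1)}{D-4}\Big[G(2,1)-G\big(2,3-\tfrac D2\big)\Big].\label{G}
\end{align}
In particular $k^2K_{00}=6\zeta(3)$. The kite with four equal masses and a massless central line is $k^2K_{nn}=\Omega(\theta_n)$ \cite{Broadhurst}.

For general masses, assign total Schwinger parameters $s_1,s_2,s_3$ to the three edges, and let the insertions of $J$ divide the first two in the fractions $x$ and $y$. The Gaussian integrals give, at $d=4$,
\begin{gather}
K_{nn'}=\int_0^\infty\! d^3s\int_0^1\! dx\,dy\;\frac{s_1s_2}{\Delta^2}\;
e^{-k^2F-s_1m_n^2-s_2m_{n'}^2-s_3m_{n-n'}^2},\label{schw}\\
\Delta=s_1s_2+s_2s_3+s_3s_1,\qquad
F=x(1-x)s_1+y(1-y)s_2+(x-y)^2\,\frac{s_1s_2s_3}\Delta .\nonumber
\end{gather}
As a check, both (\ref{schw}) and $\Omega$ give $m_n^2K_{nn}=1-13k^2/(72m_n^2)+\cdots$.

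\bigskip
\noindent{\bf [b].} We derive (\ref{Ssplit}) and (\ref{S}), in units $m_n=1$. The subintegral $b(p^2)=\int_{p'}(P_3P_5)^{-1}$ of $Y_{nn}$ and $W_{nn}$ satisfies
\begin{equation}
b(-1)=\frac{B_n(0)}{1-2\ep},\qquad b(t)-b(-1)=-\frac{1+t}t\ln(1+t)+\cO(\ep).
\end{equation}
Since $\int_p(P_1^2P_2)^{-1}=-\frac12\partial B_n/\partial m_n^2$, the part of $-8W_{nn}$ containing $b(-1)$ is the first term of (\ref{Ssplit}). The rest of $S_n$ is
\begin{equation}
S_n^{\rm os}=4b(-1)B_n-2B_n^2+4I_1-8I_2-(k^2+4)K_{nn},\qquad
I_j=\int_p\frac{b(p^2)-b(-1)}{P_1^jP_2}.
\end{equation}
Let a bar denote subtraction at $k=0$. Since $b(-1)-B_n(0)\to2$, the function $\cS=\bar S_n^{\rm os}$ is finite:
\begin{equation}\label{Sbar}
\cS=8\bar B-2\bar B^2+4\bar I_1-8\bar I_2-\chi^2\Omega+4,\qquad \bar B=2-\theta\chi .
\end{equation}

The 4D angular average gives $\int_pu(p^2)/P_2=\int_0^\infty dt\,u(t)\,w$ for a radial function $u$, where $w\in(0,1)$ solves $t=w/(1-w)+k^2w$. The derivative of this integral with respect to $k^2$ is $-\int_0^1dw\,w\,u(t)$. Put $x=1-w$ and $X=1+k^2x(1-x)$, so that $1+t=X/x$. Then
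\begin{align}
\frac{dI_1}{dk^2}&=\int_0^1\!dx\,\frac{x\ln(X/x)}{1+k^2x}=\frac1{k^2}\Big[\theta\chi-1-\frac{A_0}{k^2}\Big],&
A_0&=\int_0^1\!dx\,\frac{k^2\ln(X/x)}{1+k^2x},\nonumber\\
\frac{dI_2}{dk^2}&=\int_0^1\!dx\,\frac{x^2\ln(X/x)}{(1+k^2x)X}=\frac1{k^2}\Big[A_1-\frac{A_0}{k^2}\Big],&
A_1&=\int_0^1\!dx\,\frac{\ln(X/x)}X .\label{dI}
\end{align}
One integration by parts gives $dA_0/dk^2=\int_0^1dx/X=\theta/\sinh\theta$, so $A_0=\theta^2$. In $A_1$ substitute $1-2x=\chi\tanh(\varphi/2)$, with $|\varphi|<\theta$. Then
\begin{equation}
\frac{|dx|}X=\frac{d\varphi}{2\sinh\theta},\qquad
\frac Xx=\frac{e^{\psi(\theta)}}{\cosh\frac\varphi2\,\sinh\frac{\theta-\varphi}2},\qquad
\psi(\theta)\equiv\ln\Big(2\sinh\frac\theta2\cosh^2\frac\theta2\Big),
\end{equation}
and $A_1\sinh\theta=\theta\psi(\theta)-\int_0^\theta\psi(\varphi)d\varphi=\Psi(\theta)$. Using $dk^2/d\theta=k^2\chi$, $d\chi/d\theta=-2/k^2$ and $\chi^2=1+4/k^2$, eqs.~(\ref{dI}) integrate to
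\begin{equation}
\bar I_1=1+\frac{\theta^2}{k^2}+\frac{\theta^2}2-\theta\chi,\qquad
\bar I_2=1+\frac{\theta^2}{k^2}+\frac{3\theta^2}4-\chi\Psi .
\end{equation}
Substitution in (\ref{Sbar}) gives (\ref{S}). With the mass restored, its limits are
\begin{equation}\label{Slim}
\cS=-\frac{3k^2}{2m_n^2}+\cO\Big(\frac{k^4}{m_n^4}\Big),\qquad
\cS\to8-6\zeta(3)-4\ln\frac{k^2}{m_n^2}\quad(k^2\gg m_n^2).
\end{equation}

\bigskip
\noindent{\bf [c].} We show that the subtracted sums converge. For bounded $k^2$, the summands of $\cZ$ and $\cZ_{\rm brane}$ are $\cO(m_n^{-4}\ln m_n)$, by Taylor expansion and (\ref{Slim}).

The large mass expansion \cite{Smirnov} of $K_{0n}$ has two parts. One is the Taylor series of the whole integrand in $k$, which starts with
\[
V_{212}=-\frac1{2m_n^2}\Big(\frac{\mu^2}{m_n^2}\Big)^{2\ep}\Big[\frac1\ep-1+\cO(\ep)\Big].
\]
The other is $B_0$ times the expansion of the heavy triangle at $p^2=(p+k)^2=0$, namely $t_n-k^2/(24m_n^4)+\cdots$. Their sum is
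\begin{equation}\label{K0n}
K_{0n}=\frac1{2m_n^2}\Big(\ln\frac{m_n^2}{k^2}+3\Big)+\frac{k^2}{24m_n^4}\Big(\ln\frac{k^2}{m_n^2}+\cO(1)\Big).
\end{equation}
The first summand of (\ref{Zbulk}) is therefore $\hat K_{0n}(k^2)-\hat K_{0n}(0)$, and it too is $\cO(m_n^{-4}\ln m_n)$.

For the double sum, write $\partial=\partial/\partial k^2$ and let $\kappa$ denote numerical constants. We prove that
\begin{equation}\label{bound}
|\partial^2\hat K_{nn'}|\le\frac\kappa{m_n^3\,m_{n'}^3}\qquad{\rm for}\quad n,n'\ne0,\quad|\arg k^2|\le\frac\pi4 .
\end{equation}
Put $m=m_n$, $m'=m_{n'}$, $m''=m_{n-n'}$, and take $m\le m'$ by symmetry. The Feynman parameter form of $B_n$ gives $|\partial^2B_n|\le1/(30m^4)$. Hence the term $t_n\partial^2B_{n'}$ always obeys (\ref{bound}).

If $m'\le2m$, so does $t_{n'}\partial^2B_n$. In (\ref{schw}) we drop $k^2$ and $m''$ from the exponent after differentiating. We then use $F\le\frac54(s_1+s_2)$ and $\int ds_3\,s_1s_2/\Delta^2=1/(s_1+s_2)$. This gives $|\partial^2K_{nn'}|\le\kappa/m^6$, as required.

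If $m'>2m$, then $m''>m'/2$. Let $s=s_2+s_3$ and $\tau=s_2s_3/s\le s_2$, so that $\Delta=s(s_1+\tau)$. With $F_0=x(1-x)s_1$ one has $0\le F-F_0\le\frac54s_2$. The function $Q(F)=F^2e^{-k^2F}$ obeys $|Q'(F)|\le\kappa F$ in the sector. Also $0\le1/s_1-s_1/(s_1+\tau)^2\le2\tau/s_1^2$. It follows that
\begin{equation}\label{cmp}
\Big|\frac{s_1\,Q(F)}{(s_1+\tau)^2}-\frac{Q(F_0)}{s_1}\Big|\le\kappa\Big(s_2+\frac{s_2^2}{\sqrt{s_1\tau}}\Big).
\end{equation}
The remaining factor in the integrand of $\partial^2K_{nn'}$ is at most $(s_2/s^2)\,e^{-s_1m^2-sm'^2/4}$. The right side of (\ref{cmp}) therefore integrates to at most $\kappa(m^{-2}m'^{-4}+m^{-1}m'^{-5})$, which obeys (\ref{bound}). The term $Q(F_0)/s_1$ integrates exactly to
\begin{equation}
\partial^2B_n\int_0^1\frac{z\,dz}{zm'^2+(1-z)m''^2}=\partial^2B_n\Big[t_{n'}+\cO\Big(\frac m{m'^3}\Big)\Big],
\end{equation}
where we used $|m''-m'|\le m$. The term $t_{n'}\partial^2B_n$ is subtracted in $\hat K_{nn'}$, and the error obeys (\ref{bound}). This completes the proof.

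Integrating twice gives $|\hat K^{[2]}_{nn'}|\le\kappa|k^2|^2m_n^{-3}m_{n'}^{-3}$, which is summable over both lattices. For $\ep\neq0$ the integrand of (\ref{schw}) has an extra factor $\Delta^\ep$. This changes the powers in the estimates by $\cO(\ep)$, so the limit $\ep\to0$ commutes with the sums.

\bigskip
\noindent{\bf [d].} We compute the terms of (\ref{F}) that survive at $k^2\to0$, choosing $\mu=M$. From (\ref{G}), $Y_{00}/B_0^2=G(1,1+\ep)/G(1,1)=(1-2\ep)/(2-6\ep)+\cO(\ep^3)$. Hence
\begin{equation}\label{S0}
S_0=\frac2\ep+14-6\zeta(3)-4L .
\end{equation}
For $n\neq0$, eq.~(\ref{V}) gives
\begin{equation}\label{Sn0}
S_n(0)=4V_{211}-2B_n(0)^2-4m_n^2V_{221}-8m_n^2V_{311}=-\frac{2\ep}{1-\ep}\,B_n(0)^2 .
\end{equation}
Let $\ell=\ln[M^2vU_2|\eta(U)|^4]$. By (\ref{zeta}),
\begin{equation}
\sum_{n\ne0}S_n(0)=\frac2\ep+2+4\ell,\qquad
\sum_{n\ne0}m_n^2\frac{\partial B_n(0)}{\partial m_n^2}=1+\ep\,\ell+\cO(\ep^2).
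\end{equation}
Eq.~(\ref{delta}) gives $\delta_i^0=\delta_i-4a_i(1/\ep+2)$. We add these contributions to (\ref{bare}) and (\ref{ct}), together with $-k^2K_{00}=-6\zeta(3)$ from the bulk. The poles and $\ell$ cancel, leaving $\delta_i+a_i[8-12\zeta(3)-4L]$.

These formulae also check (\ref{S}). From (\ref{Ssplit}) and (\ref{Sn0}), $S_n^{\rm os}(0)=2/\ep+6-4\ln(m_n^2/M^2)$. Adding the large-$k$ limit in (\ref{Slim}) reproduces the massless result (\ref{S0}), which was computed independently.

\bigskip
\noindent{\bf [e].} We derive the limits at large momentum. After Poisson resummation, a propagator on the torus is the flat one plus images that are smooth at short distance. In the operator product expansion the images give expectation values of operators at least bilinear in the fields. These are suppressed, up to logarithms, by $N^{-2}$ in 6D and by $(kR)^{-3}$ in 5D. To the accuracy of (\ref{high}) and (\ref{5Dpole}), the bulk sums can therefore be replaced by integrals.

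In 6D each sum gives a factor $v/4\pi$ and raises the dimension to $D=6-2\ep$. Including a factor $e^{\gamma_E\ep}$ per loop, (\ref{G}) gives
\begin{equation}
G(1,1)=-\frac1{6\ep}\Big[1+\frac83\ep+\cO(\ep^2)\Big],\qquad
K^{(D)}=G(1,1)\Big[\frac1{2\ep}+\frac53+\cO(\ep)\Big].
\end{equation}
The first relation gives $\cB\simeq N(L-\frac83)/6$. The second, with the subtraction (\ref{split}) at $\mu=M$, gives up to a polynomial
\begin{equation}
\cZ_{\rm bulk}\simeq\frac{N^2}6\Big[\Big(\frac1{2\ep^2}+\frac3\ep\Big)e^{-2\ep L}-\Big(\frac1{\ep^2}+\frac8{3\ep}\Big)e^{-\ep L}\Big]
\simeq N^2\Big(\frac{L^2}{12}-\frac{5L}9\Big).
\end{equation}
The non-local pole $L/\ep$ cancels, as it must.

For $\cZ_{\rm brane}$ we take the Mellin transform of the summand in $m_n^2/k^2$, which turns the sum into $\zeta_T(s)$. The terms of order $N$ come from the poles at $s=1$, and the next poles, at $s=0$, give only logarithms. By (\ref{Slim}) and (\ref{zeta}), the first two terms of (\ref{Zbrane}) produce a double pole and contribute $\frac32NL$, plus a multiple of $N$. For the last term we use
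\[
1-\frac{\theta_n}{\sinh\theta_n}=\int_0^1dx\,\frac{x(1-x)k^2}{m_n^2+x(1-x)k^2}
\]
to obtain, for small $\alpha>0$,
\begin{align}
\sum_{n\ne0}\Big(\frac{M^2}{m_n^2}\Big)^{\!\alpha}f_n
&\simeq Ne^{-\alpha L}\frac\pi{\sin\pi\alpha}\frac{\Gamma(2-\alpha)^2}{\Gamma(4-2\alpha)}-\frac{k^2}6M^{2\alpha}\zeta_T(1+\alpha)\nonumber\\
&=\frac N6\Big[\frac53-L+\alpha\Big(\frac{L^2}2-\frac{5L}3+{\rm const}\Big)+\cO(\alpha^2)\Big].
\end{align}
The last term of (\ref{Zbrane}) is four times the coefficient of $\alpha$. Altogether $\cZ_{\rm brane}\simeq N(\frac13L^2+\frac7{18}L)$, which completes (\ref{high}).

In 5D each sum gives a factor $\sqrt\pi R$, and $D=5-2\ep$. Now $G(1,1)=-\pi^{3/2}/4$ and $G(2,1)$ are finite at $\ep=0$, while $G(2,\frac12+\ep)=2/(3\sqrt\pi\,\ep)+\cO(1)$. Thus $K^{(D)}=\pi/(3\ep)+\cO(1)$. Restoring the factor $\pi R^2(\mu^2/k^2)^{2\ep}$ gives (\ref{5Dpole}).

\end{document}
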